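\documentclass[11pt, oneside]{amsart}
\usepackage[a4paper, total={5.6in, 8.8in}]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\z}{\underline{z}}
\newcommand{\ep}{\epsilon}
\newcommand{\Bif}{\operatorname{Bif}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\inte}{\operatorname{int}}

\title[Maximal holomorphic motions and robust bifurcations]{Maximal holomorphic motions and robust bifurcations for unicritical correspondences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine where the Julia sets of the correspondences $(w-c)^q=z^p$, $p>q\geq 2$, move holomorphically. With no hyperbolicity assumption, the orbits in the Julia set continue holomorphically over a simply connected region if and only if the Green function of the critical value is harmonic there. Every expanding set then moves over the whole region and remains expanding. This gives the maximal domain of the motion of hyperbolic Julia sets constructed by Siqueira and Smania. In contrast with polynomials, the bifurcation locus is the closure of its interior, for all $p$ and $q$.
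\end{abstract}

\maketitle

\section{Introduction: definitions and main results}

Two theorems of Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Ly1} govern the parameter plane of $z^2+c$. The Julia set moves holomorphically exactly where the critical orbit is a normal family of functions of $c$, and such parameters are dense. We examine both statements for the correspondences
\begin{equation}
\f_c(z)=\{w\in\C:(w-c)^q=z^p\},
\end{equation}
where $p>q\geq2$ are integers, not necessarily coprime. We write $\beta=p/q$. The first statement has an analogue in this family. The second fails near every bifurcation parameter.

\subsection{Hyperbolic sets and Cantor bundles}
The Julia set $J_c$ is the closure of the union of the repelling cycles of $\f_c$. Since a point has several images, the natural object to deform is the set $\B(\Lambda)$ of infinite forward orbits contained in a set $\Lambda$. When $\Lambda$ is an expanding hyperbolic set of $\f_{c_0}$, Siqueira and Smania embed $\B(\Lambda)$ in $\C^2$ as a \emph{Cantor bundle}. Their main theorem \cite[Main Theorem 2.1]{SS} gives a holomorphic motion of this bundle over a small disk about $c_0$, whose size comes from a shadowing argument.

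For $\Lambda=J_{c_0}$ they ask whether the moving set projects onto $J_c$, and show that it projects onto the part of $J_c$ near $J_{c_0}$ \cite[Theorem 3.4]{SS}. Siqueira \cite{Si} proved hyperbolicity, and answered the question affirmatively, on an open set containing the simple centres and the parameters whose critical orbits all escape. These results are local and rely on hyperbolicity.

\subsection{Maximal holomorphic motions}
Let
\begin{equation}
G(c,z)=\lim_{n\to\infty}p^{-n}\sum_{w\in\f_c^n(z)}\log^+|w|,\qquad g(c)=G(c,c),
\end{equation}
where the sum has $q^n$ terms, counted with multiplicity. The function $G(c,\cdot)$ is the potential of the equilibrium measure of Dinh \cite{Di}; see Ingram \cite{In}. By a formula of Hemmingsson, Lyubich, Matus de la Parra and Mukherjee \cite[Theorem C]{HLMM}, which we shall not need, the Lyapunov exponent of that measure is $\log\beta+(1-1/\beta)g(c)$. As in DeMarco's theory for rational maps \cite{De}, we define the \emph{bifurcation locus} by
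\begin{equation}
\Bif=\operatorname{supp}\Delta g .
\end{equation}
A \emph{continuation} over a region $U\ni c_0$ of an orbit $\z$ of $\f_{c_0}$ is a sequence $\gamma=(\gamma_n)_{n\geq0}$ of holomorphic functions on $U$ such that $\gamma(c_0)=\z$ and $\gamma(c)$ is a bounded orbit of $\f_c$ for every $c\in U$.

\begin{thm}[Short version of Main Theorem \ref{main}]\label{A}
Let $U\subset\C$ be a simply connected region.
\begin{enumerate}
\item Every orbit in $\B(J_c)$, $c\in U$, has a continuation over $U$ if and only if $U\cap\Bif=\emptyset$.
\item In that case every expanding set, at any parameter of $U$, moves holomorphically over all of $U$ and remains expanding.
\item Suppose $c_0\in U$ and $J_{c_0}$ is hyperbolic. Then $c_0\notin\Bif$, and the motion of $\B(J_{c_0})$ extends over $U$ if and only if $U\cap\Bif=\emptyset$. When it extends, $J_c$ is hyperbolic and the moving set is all of $\B(J_c)$, for every $c\in U$.
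\end{enumerate}
\end{thm}

Part (1) removes the hyperbolicity assumption. Part (3) replaces the small disk of \cite{SS} by the largest possible domain, and answers the question above at every hyperbolic parameter. For instance, the solenoidal description of $J_c$ near $c=0$ holds on the disk $|c|<(\beta-1)\beta^{-\beta/(\beta-1)}$, and this radius is sharp (Theorem \ref{sol}).

The models for Theorem \ref{A} are the stability theories of Dujardin and Lyubich \cite{DL} for H\'enon maps and of Berteloot, Bianchi and Dupont \cite{BBD} for endomorphisms of $\mathbb{P}^k$, where motions may also branch. Propagation of hyperbolicity through a stable family was proved for H\'enon maps by Berger and Dujardin \cite{BD}.

\subsection{Robust bifurcations}
It is natural to hope that the motions of Theorem \ref{A} exist on a dense set of parameters. We prove the opposite.

\begin{thm}[Theorem \ref{robust}]\label{Bthm}
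For all $p>q\geq2$, the set $\Bif$ is nonempty and is the closure of its interior. It has a dense subset, open in $\C$, on which the critical point $0$ is an interior point of $J_c$.
\end{thm}

This includes integer exponents, such as $\pm z^2+c$. The proof uses a blender in the sense of Bonatti and D\'iaz \cite{BoD}. Dujardin \cite{Du1} and Taflin \cite{Ta} used blenders to produce open sets of bifurcations for endomorphisms of $\mathbb{P}^k$, and Dujardin \cite[Question 2.10]{Du2} asked for the analogue of Theorem \ref{Bthm} in that setting. Our blender comes from a Siegel disk which meets the Julia set. We find one near every bifurcation parameter by adapting McMullen's construction of small Mandelbrot sets \cite{Mc}.

\subsection{What is not proved}
We do not know whether every component of $\C-\Bif$ consists of hyperbolic parameters. The same question for $q=1$ is Fatou's problem on the density of hyperbolicity. On a non-hyperbolic component, if there is one, every orbit in the Julia set has a continuation, but we prove uniqueness only for orbits along which the derivative is unbounded. We add nothing to \cite{SS} for attracting sets, or for the local motion of expanding sets at parameters in $\Bif$.

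\subsection{Notation and terminology}
An \emph{orbit} is a finite or infinite sequence with $z_{i+1}\in\f_c(z_i)$. Sets of infinite orbits $\z=(z_n)_{n\geq0}$ carry the product topology, and $\sigma$ is the shift. Put
\[
D_n(\z)=\prod_{i<n}\beta|z_i|^{\beta-1}.
\]
Suppose $z_0,\dots,z_n$ is an orbit of $\f_{c_0}$ with $z_i\neq0$ for $i<n$. The composition of the local branches along it is a map $W_c(z)$, holomorphic near $(c_0,z_0)$, with $|W_{c_0}'(z_0)|=D_n$. We call such compositions \emph{words}. A cycle of length $n$ is repelling, indifferent or attracting according as $D_n>1$, $D_n=1$ or $D_n<1$.

An \emph{inverse branch of order $n$} on a region is a sequence of holomorphic functions $\psi_0=\mathrm{id},\psi_1,\dots,\psi_n$ such that $\psi_n(z),\dots,\psi_0(z)$ is always an orbit and $\psi_i$ has no zero for $i\geq1$. We denote it by its last term. It is locally the inverse of a word, but need not be injective.

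An \emph{expanding set} is a compact set $X$ of infinite orbits such that $\sigma X\subset X$ and $D_n\geq C\lambda^n$ on $X$, for some $C>0$ and $\lambda>1$. The Cantor bundle of an expanding hyperbolic set of \cite{SS} is an example. We call $J_c$ \emph{hyperbolic} if $\B(J_c)$ is expanding; \S\ref{cb} compares this with the metric definition. A \emph{holomorphic motion} of $X$ is a family of injections $h_c$ such that $c\mapsto h_c(\z)$ is a continuation of $\z$, for each $\z\in X$.

A parameter is \emph{prerepelling} if some orbit of $0$ contains a point of a repelling cycle. Nothing is required of the other orbits of $0$, so this is weaker than the Misiurewicz condition in \cite{MS}.

\section{Holomorphic motions of Julia sets}

\subsection{Cycles}
Let $R(c)=\max\{|c|,3^{1/(\beta-1)}\}$. If $|z|\geq R(c)$, every image $w$ of $z$ satisfies $|w|\geq2|z|$. Hence
\begin{equation}\label{bdd}
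\text{every bounded orbit of $\f_c$ lies in the disk $\D(0,R(c))$.}
\end{equation}
For large $|c|$ the modulus increases along every orbit of $c$. The projection of an algebraic set to $\C$ is finite or cofinite. So for given $i<j$,
\begin{equation}\label{fin}
\text{only finitely many $c$ have an orbit $c=z_0,z_1,\dots$ with $z_i=0$ or $z_i=z_j$.}
\end{equation}
In particular the set of prerepelling parameters is countable.

\begin{lem}\label{ind}
Some parameter with $|c|>1$ has an indifferent cycle. Every parameter with an indifferent cycle is a limit of parameters $c_1$ having a cycle whose multiplier $\lambda(c)$ satisfies $\lambda(c_1)=e^{2\pi i\theta}$, with $\theta$ Diophantine, and $\lambda'(c_1)\neq0$.
\end{lem}

\begin{proof}
The cycles $(c,z_0,\dots,z_{n-1})$ form a variety given by $n$ equations in $\C^{n+1}$. By \eqref{bdd} its projection to the $c$-plane is proper, so each irreducible component is a curve projecting onto $\C$. For large $|c|$ we have $|z_i|^\beta=|z_{i+1}-c|\leq2|c|$, and hence $|z_i|^\beta\geq|c|-(2|c|)^{1/\beta}$. So $D_n\to\infty$ as $c\to\infty$.

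Choose $c$ with $|c|=1$ and $(-c)^q=c^p$. The cycle $0,c,0$ has $D_2=0$. Lifting the ray from $c$ to $\infty$ to the curve of cycles, we meet an indifferent cycle.

Next, on the normalization of a component containing an indifferent cycle, the multiplier $\prod\beta(z_{i+1}-c)/z_i$ is a nonconstant meromorphic function. It is open and its critical points are isolated. Where it differs from $1$, the cycle depends holomorphically on $c$. The second assertion follows.
\end{proof}

\subsection{The Green function and passive points}
Let $\chi(z)=\frac12\log(1+|z|^2)$ and $G_n(c,z)=p^{-n}\sum\chi(z_n)$. The sum runs over the $q^n$ orbits $z=z_0,\dots,z_n$, the image of $0$ being counted $q$ times. Each $G_n$ is continuous and plurisubharmonic. The difference $p^{-1}\sum_{w\in\f_c(z)}\chi(w)-\chi(z)$ is bounded, locally uniformly in $c$, so $G_{n+1}-G_n=O(\beta^{-n})$. Therefore $G=\lim G_n$ is continuous, plurisubharmonic, nonnegative and unbounded in $z$, and
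\begin{equation}\label{feq}
p^nG(c,z)=\sum G(c,z_n).
\end{equation}

We treat the dynamical and parameter planes together. Let $c(t)$ be constant in the first case, and let $c(t)=t$ in the second. Let $E_n$ be the set of $t$ having an orbit under $\f_{c(t)}$ which reaches $0$ in fewer than $n$ steps. It is finite, by \eqref{fin} in the second case. Away from $E_n$, the endpoints of the $q^n$ orbits of length $n$ of $t$ are locally holomorphic functions $u(t)$. We call $t_0$ \emph{passive} if the spherical derivatives $u^{\#}=|u'|/(1+|u|^2)$ of all these functions, for all $n$, are uniformly bounded near $t_0$.

\begin{lem}\label{pas}
\begin{itemize}
\item[$(a)$] Let $\alpha_0,\alpha_1$ be holomorphic near $t_0$, with $\alpha_0(t_0)\neq\alpha_1(t_0)$. If for $t$ near $t_0$ no orbit of $t$ contains $\alpha_0(t)$ or $\alpha_1(t)$, then $t_0$ is passive.
\item[$(b)$] If $t_0$ is passive, then $G(c(t),t)$ is harmonic near $t_0$.
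\item[$(c)$] If $G(c(t),t)$ is harmonic near $t_0$, then so is $G(c(t),W_{c(t)}(t))$, for every word $W$ along an orbit of $t_0$.
\end{itemize}
\end{lem}

\begin{proof}
$(a)$ We follow Ahlfors' proof of the Schwarz lemma \cite{Ah}. Along an orbit,
\[
|z_{i+1}'|\leq|c'|+\beta|z_i|^{\beta-1}|z_i'|.
\]
Since $\beta>1$, for fixed $n$ the derivatives $u'$ stay bounded near $E_n$. Fix a disk $V\ni t_0$ of diameter less than $1$, on whose closure the hypothesis holds and $\alpha_0\neq\alpha_1$. For fixed $n$ the functions $v=(u-\alpha_0)/(\alpha_1-\alpha_0)$ take values in a compact subset of $\C-\{0,1\}$. Let $\varrho$ and $\varrho_V$ be the hyperbolic densities of $\C-\{0,1\}$ and $V$, with curvature $-1$. For $\ep>0$ the function
\[
\max_v\log\frac{\varrho(v)|v'|}{\varrho_V}+\ep\sum_{e\in E_n\cap V}\log|t-e|
\]
tends to $-\infty$ at $\partial V$ and at $E_n$. At a maximum point, the Laplacian for a maximizing $v$ is $\varrho(v)^2|v'|^2-\varrho_V^2$, and it is nonpositive. So the maximum is at most $0$. Letting $\ep\to0$ gives $\varrho(v)|v'|\leq\varrho_V$, for every $n$. Since $\varrho(v)(1+|v|^2)$ has a positive lower bound, $v^{\#}$ and $u^{\#}$ are bounded near $t_0$.

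$(b)$ Off $E_n$ the Laplacian of $G_n(c(t),t)$ is $2p^{-n}\sum(u^{\#})^2=O(\beta^{-n})$. It has no mass on $E_n$, because the function is continuous and subharmonic.

$(c)$ Off $E_n$, equation \eqref{feq} expresses a harmonic function as a sum of subharmonic functions, so each of them is harmonic. The points of $E_n$ are removable by continuity.
\end{proof}

\subsection{Julia sets}
The density of repelling cycles in the support of the equilibrium measure is due to Dinh \cite{Di}; see \cite{HLMM} for orbit spaces. We prove the version we need by counting inverse branches, as in \cite{Ly2,Di}.

\begin{thm}\label{julia}
Let $c\in\C$.
\begin{itemize}
\item[$(a)$] $J_c$ is the support of $\Delta G(c,\cdot)$. It is nonempty, compact, perfect and backward invariant. It contains every bounded orbit which avoids $0$ and has $\sup D_n=\infty$.
\item[$(b)$] If an open set $O$ meets $J_c$, then $\bigcup_{n\geq0}\f_c^n(O)$ contains every point of $\C$, except $0$ when $c=0$.
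\item[$(c)$] Repelling periodic orbits are dense in $\B(J_c)$.
\end{itemize}
\end{thm}

\begin{proof}
Write $\f=\f_c$ and let $S$ be the support. It is nonempty by Liouville's theorem. As $G$ is continuous, the measure has no atoms, so every nonempty relatively open subset of $S$ is uncountable.

If $z\notin S$, no image of $z$ lies in $S$. For $z\neq0$ this is Lemma \ref{pas}$(c)$. For $z=0$ it follows by removing the singularity at $c$. So $S$ is backward invariant, and by Lemma \ref{pas}$(a,b)$ it is the set of non-passive points. Hence $S$ is compact and contains the orbits described in $(a)$, among them the repelling cycles.

If $O$ meets $S$, the complement of $\bigcup\f^n(O)$ is backward invariant and has at most one point, by Lemma \ref{pas}$(a)$. Such a point is its own only preimage, so it equals both $c$ and $0$. This proves $(b)$ with $S$ in place of $J_c$. Note that $0\notin S$ when $c=0$.

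Let $P=\bigcup_{n\geq1}\f^n(0)$, a countable set.

\emph{Claim. Each $y\in S-P$ is the centre of a disk $V'$ such that, for every open set $O$ meeting $S$, some inverse branch maps $V'$ into $O$.}

Choose $n_0$ with $\sum_{n\geq n_0}\beta^{-n}<1/4$, and a disk $V$ about $y$ disjoint from $\f^n(0)$ for $1\leq n\leq n_0$. Let $V'$ be the concentric disk of half the radius. A pair $(\psi,b)$, with $\psi$ an inverse branch of order $n$ on $V$ and $b\in V$, is determined by the corresponding orbit of $\psi(b)$. So the branches of order $n$ cover each point at most $q^n$ times in all. A branch whose image omits $c$ has $p$ extensions. Thus the number $N_n$ of branches satisfies $N_{n_0}=p^{n_0}$ and $N_{n+1}\geq p(N_n-q^n)$, whence $N_n\geq\frac34p^n$. All the images lie in a fixed disk, so $\sum_\psi\int_V|\psi'|^2=O(q^n)$.

By compactness $S\subset\bigcup_{m\leq M}\f^m(O)$ for some $M$. Let $E=\bigcup_{1\leq m\leq M}\f^m(0)$, a finite set. At most $q^n\operatorname{card}E$ branches of order $n$ meet $E$. So for large $n$ there is a branch $\psi^n$ which omits $E$ and has $\int_V|(\psi^n)'|^2=O(\beta^{-n})$. Along a subsequence, $\psi^n(V')$ shrinks to a point $s\in S$. Take a backward orbit of length $m\leq M$ from $s$ to a point of $O$. Since $\psi^n$ omits $E$, it can be extended by $m$ steps close to this orbit. For large $n$ the extension maps $V'$ into $O$. This proves the claim.

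Now let $z_0,\dots,z_N$ be an orbit in $S$, with $N\geq0$. Approximate $z_N$ by $y_N\in S-P$, and the orbit by an orbit $y_0,\dots,y_N$. Then $y_0\in S-P$, and there is an inverse branch $\varphi$ along this orbit on a small disk $O\ni y_N$. Let $V'$ be the disk of the claim for $y_0$, shrink $O$ so that $\varphi(O)\Subset V'$, and let $\psi:V'\to O$ be an inverse branch. Then $\varphi\circ\psi$ has an attracting fixed point. This gives a repelling cycle which begins as close to $z_0,\dots,z_N$ as we wish. Hence $S=J_c$ and $(c)$ holds.
\end{proof}

\subsection{Prerepelling parameters}\label{pre}
Let $c_0$ be prerepelling. Starting after the last visit to $0$, we obtain an orbit which avoids $0$ and leads from $c_0$ to a repelling periodic point $x$. In particular $c_0\neq0$. Let $\Phi_c$ be the word of this orbit. Let $\Psi_c$ be the word of the cycle, $\rho(c)$ its multiplier and $\rho_0=\rho(c_0)$. The Koenigs coordinate $L_c$ depends holomorphically on $c$. It maps a neighbourhood of $x$ onto a fixed disk $\Omega$ about $0$, and conjugates $\Psi_c$ to multiplication by $\rho(c)$.

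Put $\xi_c=L_c\circ\Phi_c$, which is univalent near $c_0$. By \eqref{fin}, $\xi_c(c)$ does not vanish identically. So
\[
\xi_c(c)=A(c-c_0)^m+\cdots,\qquad A\neq0,\quad m\geq1,\qquad B:=\xi_{c_0}'(c_0)\neq0.
\]
Choose $\ep_k$ with $\ep_k^m=\rho_0^{-k}$. Since $k\ep_k\to0$, for $c=c_0+\ep_ka$ we have $(\rho(c)/\rho_0)^k\to1$. Therefore
\begin{equation}\label{mag}
\rho(c)^k\,\xi_c(c+\rho_0^{-k}b)\longrightarrow Aa^m+Bb\qquad(c=c_0+\ep_ka),
\end{equation}
locally uniformly in $(a,b)\in\C^2$.

\subsection{Holomorphic motions}

\begin{lem}[Uniqueness]\label{uniq}
An orbit $\z$ which avoids $0$ and has $\sup D_n(\z)=\infty$ has at most one continuation over a given region.
\end{lem}

\begin{proof}
Let $\gamma,\tilde\gamma$ be continuations from $c_0$. Near $c_0$, the functions $\gamma_n,\tilde\gamma_n$ are the images of $\gamma_0,\tilde\gamma_0$ under the same word. Suppose $\gamma_0-\tilde\gamma_0=a(c-c_0)^j+\cdots$ with $a\neq0$. Then the coefficient of $(c-c_0)^j$ in $\gamma_n-\tilde\gamma_n$ has modulus $|a|D_n(\z)$. This contradicts \eqref{bdd} and Cauchy's estimate. So $\gamma_0=\tilde\gamma_0$, and then $\gamma=\tilde\gamma$.
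\end{proof}

\begin{mthm}[Holomorphic motions]\label{main}
For a simply connected region $U\subset\C$ the following are equivalent:
\begin{itemize}
\item[$(a)$] for every $c_0\in U$, every orbit in $\B(J_{c_0})$ has a continuation over $U$;
\item[$(a')$] the same holds for one $c_0\in U$ which is not prerepelling;
\item[$(b)$] $U\cap\Bif=\emptyset$;
\item[$(c)$] every parameter in $U$ is passive;
\item[$(d)$] no parameter in $U$ is prerepelling;
\item[$(e)$] no parameter in $U$ has an indifferent cycle.
\end{itemize}
If these conditions hold and $c_0\in U$, then:
\begin{itemize}
\item[$(f)$] the continuations in $(a)$ can be chosen with $\gamma(c)\in\B(J_c)$ for all $c\in U$;
\item[$(g)$] every expanding set $X$ of $\f_{c_0}$ has a unique holomorphic motion $h$ over $U$; each $h_c$ is a homeomorphism onto an expanding set of $\f_c$ and commutes with $\sigma$;
\item[$(h)$] if $J_{c_0}$ is hyperbolic, then $J_c$ is hyperbolic and $h_c(\B(J_{c_0}))=\B(J_c)$, for every $c\in U$.
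\end{itemize}
Finally, $J_c$ is not hyperbolic for any $c\in\Bif$.
\end{mthm}

\begin{proof}
See \S\ref{proof}.
\end{proof}

\section{Applications of Main Theorem \ref{main}}

Applying the theorem to small disks, we see that $\Bif$ is the set of non-passive parameters. It is also the closure of the prerepelling parameters, and the closure of the parameters with an indifferent cycle. By Lemma \ref{ind} it is nonempty. The set of hyperbolic parameters is a union of components of $\C-\Bif$.

\subsection{Cantor bundles in $\C^2$}\label{cb}
In \cite{SS} hyperbolicity means that the branches expand a conformal metric near $J_c$. This clearly makes $\B(J_c)$ expanding. Conversely, suppose $D_N>\lambda^N>1$ on $\B(J_c)$. Let $\mu(w)$ be the maximum of $\lambda^k/D_k$ over the orbits of length $0\leq k<N$ ending at $w$. Then $\mu(w)|dw|$ is a continuous metric near $J_c$, and the branches expand it by at least $\lambda$.

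Let $U$ be as in $(h)$ and let $U'\Subset U$. For $c\in U'$ the sets $J_c$ are uniformly bounded and stay uniformly away from $0$. So distinct images of a point of $J_c$ are uniformly separated. Hence for one choice of small $r,\delta>0$, the map
\[
\z\mapsto\Big(z_0,\ r\sum_{n\geq1}\delta^{n-1}z_n\Big)
\]
of \cite{SS} embeds all the sets $\B(J_c)$, $c\in U'$, in $\C^2$. It turns $h$ into a holomorphic motion of Cantor bundles. By Lemma \ref{uniq} this motion extends the one in \cite{SS}. Its projection is a branched holomorphic motion of $J_{c_0}$ onto $J_c$.

\subsection{Solenoids}
We have $J_0=\mathbb{S}^1$, and $D_n=\beta^n$ on the solenoid $\B(\mathbb{S}^1)$. Let $H_0$ be the component of $\C-\Bif$ containing $0$.

\begin{thm}[Solenoids]\label{sol}
The region $H_0$ is simply connected, and $\B(\mathbb{S}^1)$ moves holomorphically over $H_0$ onto $\B(J_c)$. The motion extends to no larger region. The largest disk about $0$ contained in $H_0$ has radius $r_\beta=(\beta-1)\beta^{-\beta/(\beta-1)}$.
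\end{thm}

\begin{proof}
Let $s=\beta^{-1/(\beta-1)}$, so that $r_\beta=s-s^\beta$. For $|c|\leq r_\beta$ the disk $|z|\leq s$ is forward invariant, as noted in \cite[Corollary 2.1]{MS}. So $g(c)=0$ for these $c$. It follows that $\D(0,r_\beta)\subset H_0$ and that the harmonic function $g$ vanishes on $H_0$. By the maximum principle, $g$ vanishes inside every Jordan curve in $H_0$. So $H_0$ is simply connected, and $(h)$ applies.

A larger region contains a simply connected region through $0$ which meets $\partial H_0\subset\Bif$. This is excluded by $(a')\Rightarrow(b)$. Finally, for $c=r_\beta$ the point $s$ is fixed with multiplier $1$, so $r_\beta\in\Bif$.
\end{proof}

\section{A detailed analysis of the bifurcation locus}

\begin{thm}[Robust bifurcations]\label{robust}
Every open set which meets $\Bif$ contains a nonempty open set $V'\subset\Bif$ such that $0\in\inte J_c$ for all $c\in V'$.
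\end{thm}

We first give a criterion for a parameter to be a limit of such open sets. We then verify it near an arbitrary prerepelling parameter.

\subsection{Siegel disks and blenders}

\begin{lem}[Blender]\label{blender}
Suppose $\f_{c_1}$ has a cycle with multiplier $\lambda(c)$, where $\lambda_1=\lambda(c_1)$ has modulus $1$ and is not a root of unity, and $\lambda'(c_1)\neq0$. Suppose the word $F_{c_1}$ of the cycle is defined on a conformal disk $\Delta$, with a coordinate $w\in\D$ in which $F_{c_1}(w)=\lambda_1w$. Suppose there is an inverse branch $\psi:\Delta\to\Delta$ which, in this coordinate, has no zero and satisfies $|\psi'|\leq1/4$ on the circle $|w|=|\psi(0)|$. Then every neighbourhood of $c_1$ contains a set $V'$ as in Theorem \ref{robust}.
\end{lem}

\begin{proof}
We use the coordinate $w$ for all $c$. Let $r_0=|\psi(0)|$. By the maximum principle for $\psi$ and $1/\psi$, the values of $|\psi|$ on the circle $|w|=r_0$ include an interval $[r_0-\ep,r_0+\ep]$. Let $\mathbb{A}$ be the compact annulus $r_0-\ep\leq|w|\leq r_0+\ep$.

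Fix $w\in\mathbb{A}$ and choose $y$ with $|y|=r_0$ and $|\psi(y)|=|w|$. The local inverse of $\psi$ sending $\psi(y)$ to $y$ is a word $H_{c_1}$. Take $n\to\infty$ along a sequence with $\lambda_1^nw\to\psi(y)$, and consider the words $Q_c=H_c\circ F_c^n$. At the point $(c_1,w)$ we have $Q\to y\in\inte\mathbb{A}$ and $|\partial_wQ|\to1/|\psi'(y)|\geq4$.

Write $\dot F=\partial_cF_c|_{c=c_1}$. Since $F_{c_1}$ is linear, $\dot F'(0)=\lambda'(c_1)$. By equidistribution of the irrational rotation,
\[
\frac{\partial_cF_c^n(w)|_{c=c_1}}{n\lambda_1^{n-1}}
=\frac1n\sum_{j<n}\lambda_1^{-j}\dot F(\lambda_1^jw)\longrightarrow\lambda'(c_1)w\neq0 .
\]
Hence $|\partial_cQ|\to\infty$ at $(c_1,w)$.

By compactness of $\mathbb{A}$ we obtain first a constant $K$ and a finite family of words, and then a second finite family, with the following property. For all $c$ in a neighbourhood $V_1$ of $c_1$, as small as we wish, and all $w\in\mathbb{A}$:
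\begin{itemize}
\item[(i)] some $Q$ in the first family has $Q_c(w)\in\inte\mathbb{A}$, $|\partial_wQ|>3$ and $|\partial_cQ|<K$;
\item[(ii)] some $Q$ in the second family has $Q_c(w)\in\inte\mathbb{A}$ and $|\partial_cQ|>K(1+|\partial_wQ|)$.
\end{itemize}
By (i) and Theorem \ref{julia}$(a)$, we have $\mathbb{A}\subset J_c$ for all $c\in V_1$.

The parameter $c_1$ has an indifferent cycle, so it is not passive. By Lemma \ref{pas}$(a)$, some $c_2\in V_1$ has an orbit of $0$ which enters $\inte\mathbb{A}$. The part after the last visit to $0$ gives a word $W$ such that $u_0(c)=W_c(c)$ lies in $\inte\mathbb{A}$ for all $c$ in an open neighbourhood $V'\subset V_1$ of $c_2$. For $c\in V'$, the set of points having an orbit which enters $\inte\mathbb{A}$ is open, lies in $J_c$ and contains $0$.

Fix $c\in V'$. Applying words from the two families, we define germs $u_{j+1}=Q(u_j)$ at $c$ with values in $\mathbb{A}$. They satisfy $u_{j+1}'=\partial_wQ\cdot u_j'+\partial_cQ$. If $|u_0'(c)|<K$, we use (ii) once and get $|u_1'(c)|>K$. Once $|u_j'(c)|\geq K$, we use (i) and get $|u_{j+1}'(c)|\geq2|u_j'(c)|$. So $u_j'(c)\to\infty$ while $u_j(c)$ stays bounded, and $c$ is not passive. Thus $V'\subset\Bif$.
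\end{proof}

\subsection{Returns to the critical point}\label{ret}
An open set which meets $\Bif$ contains a prerepelling parameter $c_0$. We use the notation of \S\ref{pre}. By Theorem \ref{julia}$(a,b)$, some point $y$ with $\eta=L_{c_0}(y)\in\Omega-\{0\}$ has an orbit reaching $0$. Let $\Theta_c$ be the word of this orbit up to its first visit to $0$. For small $\delta$ and $c$ near $c_0$, the map $\Xi_c=L_c\circ\Theta_c^{-1}$ is univalent on $\D(0,\delta)$, with values in $\D(\eta,|\eta|/10)$. For all large $j$, the word $W_{j,c}=\Theta_c\circ\Psi_c^j\circ\Phi_c$ has the inverse
\begin{equation}\label{inv}
W_{j,c}^{-1}=\xi_c^{-1}\big(\rho(c)^{-j}\,\Xi_c\big)\qquad\text{on }\D(0,\delta).
\end{equation}

Choose $a_0$ with $Aa_0^m=\eta$. By \eqref{mag}, the functions
\[
e_k(a,b)=W_{k,c}(c+\rho_0^{-k}b),\qquad c=c_0+\ep_ka,
\]
converge to $\Xi_{c_0}^{-1}(Aa^m+Bb)$ on a fixed neighbourhood of $(a_0,0)$. The limit vanishes at $(a_0,0)$, and neither of its partial derivatives does. So there are $a_k\to a_0$ with $e_k(a_k,0)=0$. The partial derivatives $A_k=\partial_ae_k$ and $B_k=\partial_be_k$ at $(a_k,0)$ have nonzero limits.

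Choose $s_k$ with $s_k^{p-q}(B_k\rho_0^k)^q=1$, and put $T_k=-\log|s_k|$. Then
\begin{equation}\label{Tk}
k\log|\rho_0|=(\beta-1)T_k+O(1).
\end{equation}
Define
\[
c_k(t)=c_0+\ep_k(a_k+s_kt/A_k),\qquad
\phi_{k,t}(v)=s_k^{-1}e_k(a_k+s_kt/A_k,\ s_kv/B_k).
\]
By Taylor's formula,
\begin{equation}\label{phi}
\phi_{k,t}(v)=v+t+O\big(|s_k|(|t|+|v|)^2\big)
\end{equation}
as long as $|s_kt|$ and $|s_kv|$ are less than a fixed constant.

Let $c=c_k(t)$. By the choice of $s_k$, the images of $z=s_k\zeta$ under $\f_c$ are the points $c+\rho_0^{-k}s_kv/B_k$ with $v^q=\zeta^p$. So in the coordinate $\zeta$, the correspondence $W_{k,c}\circ\f_c$ is
\begin{equation}
\mathbf{r}_{k,t}(\zeta)=\{\phi_{k,t}(v):v^q=\zeta^p\}.
\end{equation}
By \eqref{phi}, every word of $\f_t$ is a locally uniform limit, in $(t,\zeta)$, of words of $\mathbf{r}_{k,t}$. The latter are words of $\f_{c_k(t)}$ written in the coordinate $\zeta$.

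\subsection{A Siegel disk}
By Lemma \ref{ind} there is $t_*$ with $|t_*|>1$ such that $\f_{t_*}$ has a periodic point $\zeta_*$ with Diophantine multiplier $\lambda_*$, and the multiplier has nonzero derivative in $t$. By Hurwitz's theorem there are $t_k\to t_*$ such that the corresponding word of $\mathbf{r}_{k,t_k}$ has a fixed point $\zeta_k\to\zeta_*$ with multiplier exactly $\lambda_*$. The derivative of this multiplier in $t$ is again nonzero.

We use Siegel's theorem in its uniform form \cite{Yo}: \emph{for Diophantine $\theta$ there is $\kappa(\theta)>0$ such that every univalent map on $\D$ which fixes $0$ with multiplier $e^{2\pi i\theta}$ is conjugate to a rotation on a conformal disk in $\D$ containing $\D(0,\kappa(\theta))$.} It gives $\kappa>0$ and, for large $k$, linearization domains $\Delta_k$ of our words with
\[
\D(\zeta_*,\kappa)\subset\Delta_k\subset\D(\zeta_*,1).
\]

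\subsection{A contraction of the Siegel disk}
The next lemma is the only step which fails for $q=1$.

\begin{lem}\label{contr}
Let $\zeta_0\in\C-\{0\}$. For large $k$ there is an inverse branch $\psi_k$ of $\f_{c_k(t_k)}$ which, in the coordinate $\zeta$, is defined on $\D(\zeta_*,1)$ and converges there uniformly to the constant $\zeta_0$.
\end{lem}

\begin{proof}
Since $q\geq2$, the mean of $|w|^2$ over the images $w$ of $\zeta$ under $\f_{t_*}$ is
\[
|t_*|^2+|\zeta|^{2\beta}\geq|\zeta|^2+(|t_*|^2-1).
\]
So $\zeta_0$ has an orbit under $\f_{t_*}$ which avoids $0$ and tends to $\infty$. The words of this orbit are limits of words of $\mathbf{r}_{k,t_k}$. It therefore suffices to prove the lemma when $|\zeta_0|$ exceeds a constant, fixed below. Write $c=c_k(t_k)$ and $\phi=\phi_{k,t_k}$.

\emph{Step 1: logarithmic coordinates.} Fix $\ep\in(0,1)$ with $\vartheta=(1+\ep)/\beta<1$. By \eqref{phi}, $\phi(v)/v-1=O(1/|v|+|s_kv|)$ for $|v|\geq1$. So there is $C_1$ such that, for large $k$, on the strip
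\[
H_k=\{Z: C_1<\re Z<T_k-C_1\}
\]
we have $\phi^{-1}(e^Z)=\exp(Z+\omega_k(Z))$ with $|\omega_k|,|\omega_k'|\leq\ep$. The map
\[
\Gamma_k(Z)=(Z+\omega_k(Z))/\beta
\]
is a $\vartheta$-contraction on $H_k$, and it represents an inverse branch of $\mathbf{r}_{k,t_k}$ in the coordinate $Z=\log\zeta$. Call $Z\in H_k$ \emph{high} if $\re Z>(T_k-C_1)/\beta-1$.

\emph{Step 2: there is $C_2$ such that, for large $k$ and every high $Z$, some inverse branch of $\f_c$ on $\D(0,\delta)$, divided by $s_k$, has a logarithm with values in $H_k\cap\D(Z,C_2)$.}

Let $j_0\leq j\leq k-j_0$, where $j_0$ is a large constant. For $z\in\D(0,\delta)$ put $w=W_{j,c}^{-1}(z)$. By \eqref{inv}, $\xi_c(w)=\rho(c)^{-j}\Xi_c(z)$. By \eqref{mag}, $|\xi_c(c)|\leq2|\eta||\rho(c)|^{-k}$. Moreover $(\xi_c(w)-\xi_c(c))/(w-c)$ is close to $B$ when $j_0$ and $k$ are large. Hence
\[
w-c\in\D(\nu,|\nu|/2),\qquad\nu=\eta\rho(c)^{-j}/B .
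\]
So $(w-c)^{q/p}$ defines a further inverse branch on $\D(0,\delta)$. After division by $s_k$, it has a logarithm with bounded oscillation and with real part
\[
T_k-\frac{j}{\beta}\log|\rho_0|+O(1).
\]
Here we used $(\rho(c)/\rho_0)^k\to1$, and the error term does not depend on $j_0$. Increase $j_0$ so that all these values lie in $H_k$. By \eqref{Tk}, as $j$ runs from $j_0$ to $k-j_0$ the real part decreases in bounded steps from $T_k-O(1)$ to $T_k/\beta+O(1)$. Choosing $j$ and adding a multiple of $2\pi i$ proves Step 2.

\emph{Step 3: pulling back.} Let $Z_0=\log\zeta_0$, and assume $\re Z_0>C_1+C_2+2/(\beta-1)$. If $Z_i$ is not high, Rouch\'e's theorem gives $Z_{i+1}\in H_k$ with $\Gamma_k(Z_{i+1})=Z_i$ and $|Z_{i+1}-\beta Z_i|\leq\ep$. Then $\re Z_{i+1}>\re Z_i+1$. We reach a high point $Z_n$ after $n=n(k)$ steps, and $n(k)\to\infty$.

The map $\Gamma_k$ sends $H_k\cap\D(Z_{i+1},C_2)$ into $H_k\cap\D(Z_i,\vartheta C_2)$. Compose $\Gamma_k^n$ with the logarithm given by Step 2 for $Z_n$. We obtain an inverse branch on $\D(0,\delta)$ whose values, in the coordinate $Z$, lie within $\vartheta^nC_2$ of $Z_0$. Since $s_k\D(\zeta_*,1)\subset\D(0,\delta)$ for large $k$, the lemma follows.
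\end{proof}

\begin{proof}[Proof of Theorem \ref{robust}]
Apply Lemma \ref{contr} to a point $\zeta_0\in\D(\zeta_*,\kappa)-\{0,\zeta_*\}$. Let $w_k:\Delta_k\to\D$ be the linearizing coordinates. By the Schwarz lemma, $|w_k'(\zeta_k)|\geq1/2$. So along a subsequence the $w_k$ converge on $\D(\zeta_*,\kappa)$ to a univalent map into $\D$ which vanishes only at $\zeta_*$. Hence $w_k\circ\psi_k\circ w_k^{-1}$ converges uniformly on $\D$ to a constant in $\D-\{0\}$. By Cauchy's estimate, Lemma \ref{blender} applies to $c_1=c_k(t_k)$ for large $k$ in the subsequence. These parameters converge to $c_0$.
\end{proof}

\section{Proof of Main Theorem \ref{main}}\label{proof}

\subsection{Equivalence of $(b)$, $(c)$ and $(d)$}
Assume $(d)$. Near any parameter of $U$, two distinct repelling periodic points continue holomorphically, and the orbits of the critical value omit them. So $(c)$ holds by Lemma \ref{pas}$(a)$. The implication $(c)\Rightarrow(b)$ is Lemma \ref{pas}$(b)$.

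Assume $(b)$, and suppose $c_0\in U$ is prerepelling. Use the notation of \S\ref{pre}. For $a$ in a small disk about $0$, large $k$ and $c=c_0+\ep_ka$, the point $u_k=L_c^{-1}(\rho(c)^k\xi_c(c))$ is the image of $c$ under the word $\Psi_c^k\circ\Phi_c$. By Lemma \ref{pas}$(c)$, $G(c,u_k)$ is harmonic in $a$. By \eqref{mag}, so is its limit $G(c_0,L_{c_0}^{-1}(Aa^m))$. Hence $G(c_0,\cdot)$ is harmonic near the repelling periodic point $x$. This contradicts Theorem \ref{julia}$(a)$, so $(d)$ holds.

\subsection{Indifferent cycles: $(d)\Rightarrow(e)$}
Suppose $(d)$ holds and $(e)$ fails. By Lemma \ref{ind} there is a disk $V\subset U$ carrying a holomorphic periodic point $a(c)$, whose cycle avoids $0$ and whose multiplier $\lambda(c)$ takes values on both sides of the unit circle. Let $n$ be the length of the cycle and $F_c$ its word. We may assume that $V$ also carries a holomorphic repelling periodic point $x(c)$.

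By $(d)$, every backward orbit of $x(c)$, at any parameter of $V$, continues holomorphically over $V$. Indeed, suppose $y(c)$ is a holomorphic iterated preimage of $x(c)$. Then $y(c)-c$ has no zero, so $(y(c)-c)^q$ has $p$ holomorphic $p$-th roots.

Choose $c_2\in V$ with $|\lambda(c_2)|>1$. By Theorem \ref{julia}, $x(c_2)$ has an iterated preimage $y_0\neq a(c_2)$ in a small linearization domain of $a(c_2)$. Let $y_1,y_2,\dots$ be the backward orbit of $y_0$ along the cycle, and continue it over $V$. The functions $y_j$ are locally uniformly bounded by \eqref{bdd}. For $c$ near $c_2$ and each $i$, the sequence $y_{jn+i}(c)$ converges as $j\to\infty$ to the corresponding point of the cycle. By Vitali's theorem this holds on all of $V$.

No function $y_{jn}-a$ vanishes identically. So we can choose $c_3\in V$ with $|\lambda(c_3)|<1$ at which none of them vanishes. At $c_3$ we have $y_{jn}=F_{c_3}(y_{(j+1)n})$ for large $j$, and therefore
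\[
0<|y_{jn}-a|<|y_{(j+1)n}-a| .
\]
This contradicts $y_{jn}\to a$.

\subsection{Construction of the continuations: $(e)\Rightarrow(a),(f)$}
Assume $(e)$. The repelling cycles of length $n$ over $U$ form an open and closed subset of the variety of cycles over $U$. Their projection to $U$ is proper by \eqref{bdd}, and is a local isomorphism by the implicit function theorem. It is therefore a covering, which is trivial because $U$ is simply connected. So every repelling cycle has a continuation over $U$ through repelling cycles.

Let $\mathcal{W}$ be the closure of the set of these continuations, under locally uniform convergence of each coordinate. It is compact by \eqref{bdd} and Montel's theorem. By Theorem \ref{julia}$(c)$,
\[
\{\gamma(c):\gamma\in\mathcal{W}\}=\B(J_c)\qquad\text{for every }c\in U .
\]
This proves $(a)$ and $(f)$. Since prerepelling parameters are countable, $(a)$ implies $(a')$.

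\subsection{Maximality: $(a')\Rightarrow(d)$}
Let $c_1$ be the parameter given by $(a')$. Continue a repelling cycle of $\f_{c_1}$ over $U$, and let $y_0(c)$ be the first coordinate of the continuation. At $c_1$, every finite backward orbit of $y_0(c_1)$ avoids $0$. Followed by the cycle, it gives an element of $\B(J_{c_1})$, which has a continuation over $U$. By Lemma \ref{uniq} these continuations are compatible with the shift.

We obtain a family $\mathcal{T}$ of holomorphic functions on $U$, containing $y_0$, such that for each $y\in\mathcal{T}$ the function $(y(c)-c)^q$ has $p$ distinct $p$-th roots in $\mathcal{T}$. Hence, for every $c\in U$, all iterated preimages of $y_0(c)$ are values of elements of $\mathcal{T}$. Also, since $p>q$,
\begin{equation}\label{simple}
\text{$y(c)-c$ has no simple zero in $U$, for any $y\in\mathcal{T}$.}
\end{equation}

Suppose $c_0\in U$ is prerepelling, and use the notation of \S\ref{pre}. Since $c_0\neq0$, Theorem \ref{julia}$(a,b)$ gives $y\in\mathcal{T}$ with $L_{c_0}(y(c_0))\in\Omega-\{0\}$. For large $k$, the function
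\[
\tilde y_k(c)=\xi_c^{-1}\big(\rho(c)^{-k}L_c(y(c))\big)
\]
is a holomorphic iterated preimage of $y(c)$ on a fixed disk about $c_0$. By the identity principle it is the restriction of an element of $\mathcal{T}$. The equation $\tilde y_k(c)=c$ is equivalent, with multiplicities, to $\rho(c)^k\xi_c(c)=L_c(y(c))$. In the variable $a$, by \eqref{mag}, this equation converges to $Aa^m=L_{c_0}(y(c_0))$, whose roots are simple. Hurwitz's theorem now contradicts \eqref{simple}.

This completes the proof that $(a)$--$(e)$ and $(a')$ are equivalent.

\subsection{Expanding sets: proof of $(g)$}\label{exp}
Let $X$ be an expanding set of $\f_{c_0}$. By Theorem \ref{julia}$(a)$, $X\subset\B(J_{c_0})$. By Lemma \ref{uniq}, each $\z\in X$ has a unique continuation $c\mapsto h_c(\z)$. It belongs to $\mathcal{W}$, and $h_c\circ\sigma=\sigma\circ h_c$. By Hurwitz's theorem its coordinates have no zeros. Compactness of $\mathcal{W}$ and uniqueness give:
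\begin{equation}\label{cont}
\text{if $\gamma^k\in\mathcal{W}$ and $\gamma^k(c_0)\to\z\in X$, then $\gamma^k(c)\to h_c(\z)$ for all $c\in U$.}
\end{equation}
In particular $h_c$ is continuous.

Choose $N$ with $D_N\geq4$ on $X$. By compactness there are $r,C>0$ with the following property. For $\z\in X$ and $n\leq N$, the inverse branch along $z_0,\dots,z_n$ is defined near the closure of $\D(z_n,r)$. It is $C$-Lipschitz there, and $\frac12$-Lipschitz if $n=N$. By composition, for every $L$ the inverse branch along $z_0,\dots,z_L$ is defined on $\D(z_L,r)$, with Lipschitz constant at most $C2^{-\lfloor L/N\rfloor}$. If $L$ is large and $d=|z_L-z_0|$ is small, this branch maps the closed disk of radius $2d$ about $z_L$ into itself. Its fixed point gives a repelling cycle $w_0,\dots,w_L=w_0$ with
\begin{equation}\label{close}
|w_i-z_i|\leq2Cd\qquad(0\leq i\leq L).
\end{equation}

Fix $c\in U$. By Harnack's inequality there is $\tau>0$ such that $u(c)\geq\tau u(c_0)$ for every positive harmonic function $u$ on $U$. The continuation $\gamma$ of a repelling cycle of length $L$ gives such a function, namely $\log D_L(\gamma(\cdot))$. So
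\begin{equation}\label{harn}
\log D_L(\gamma(c))\geq\tau\log D_L(\gamma(c_0)).
\end{equation}

Let $\mu$ be an ergodic invariant probability measure on $X$. Choose a point $\z$ which is recurrent and generic for $\mu$, and times $L\to\infty$ with $\sigma^L\z\to\z$. Let $\underline{w}$ be the periodic orbit given by \eqref{close}, and $\gamma$ its continuation. For $0\leq j\leq L$,
\[
|w_{L+j}-z_{L+j}|\leq|w_j-z_j|+|z_j-z_{L+j}| .
\]
So the distance between $\sigma^i\underline{w}$ and $\sigma^i\z$ tends to $0$, uniformly in $0\leq i<L$. By \eqref{cont} and compactness of $X$, the same holds for $\sigma^i\gamma(c)$ and $h_c(\sigma^i\z)$. Dividing \eqref{harn} by $L$ and passing to the limit, we get
\[
\int\log D_1\circ h_c\,d\mu\geq\tau\int\log D_1\,d\mu\geq\tau\log\lambda>0,
\]
where $\lambda$ is the expansion rate of $X$.

The function $\log D_1\circ h_c$ is continuous on $X$. The bound holds for all ergodic measures, hence for all invariant measures. Since weak limits of empirical measures are invariant, it follows that $\frac1n\log D_n\circ h_c\geq\frac12\tau\log\lambda$ on $X$ for all large $n$. So $h_c(X)$ is expanding. Lemma \ref{uniq}, applied at the parameter $c$, shows that $h_c$ is injective. This proves $(g)$.

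\subsection{Hyperbolic Julia sets}
Suppose $X=\B(J_{c_0})$ is expanding. Under the hypotheses of $(h)$, the set $h_c(X)$ is a compact expanding subset of $\B(J_c)$. It contains every repelling periodic orbit of $\f_c$, because such an orbit continues back to a repelling cycle of $\f_{c_0}$. By Theorem \ref{julia}$(c)$ it equals $\B(J_c)$. This proves $(h)$.

It remains to show that $c_0\notin\Bif$ whenever $X$ is expanding. Take $N$ and $r$ as in \S\ref{exp}; their choice did not involve $U$. Let $O$ be the $r$-neighbourhood of $J_{c_0}$. Every backward orbit of length $N$ of a point of $J_{c_0}$ is the beginning of an element of $X$. So for $c=c_0$,
\[
\f_c^{-N}(\overline O)\subset O\qquad\text{and}\qquad0\notin\f_c^{-i}(\overline O)\quad(0\leq i\leq N).
\]
Both conditions are open in $c$. Together they imply that no orbit of $0$ meets $O$. By Lemma \ref{pas}$(a,b)$, $g$ is harmonic near $c_0$. \qed

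\end{document}
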